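# The Compilability Thresholds of k-CNF to DNNF

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every $k\ge2$, the densities at which a random $k$-CNF with $n$ variables and $\delta n$ clauses is hard to compile. With high probability, the formula has an OBDD of linear size if $\delta<1/(k(k-1))$, and of polynomial size at that value. For every $\delta$ strictly between $1/(k(k-1))$ and the satisfiability threshold, all of its DNNF circuits have size $2^{\Omega(n)}$. The previous lower bound, due to de Colnet, Laarman and Lee, was $2^{\Omega(n^{1/3})}$, for OBDDs and for $k=2$. For 2-CNF we also describe the two transitions. With $(1+\varepsilon)n/2$ clauses the exponent has order $\varepsilon^3n$, up to an additive $O(\log n)$. At the satisfiability threshold, a single clause takes the size from $2^{\Omega(n)}$ to $1$.

## 1 Introduction

Knowledge compilation translates a formula into a language in which queries can be answered efficiently [12]. Ordered binary decision diagrams (OBDDs) are among the most restrictive of the usual target languages. Circuits in decomposable negation normal form (DNNF) [11] are among the most general: they subsume free BDDs, sentential decision diagrams, structured DNNF and deterministic DNNF. A DNNF lower bound therefore applies to all these languages. It also bounds the running time of the model counters whose traces are such circuits [2]. Some sparse CNFs, built from expander graphs, are known to require DNNF of size $2^{\Omega(n)}$ [5]. This paper asks when a *typical* sparse CNF does.

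De Colnet, Laarman and Lee [13] studied this question for OBDDs and random 2-CNFs with $\delta n$ clauses. They proved that the OBDD-size is polynomial for $\delta<1/2$ and constant for $\delta>1$. In between it is $\exp(n^{\Omega(1)})$, and their proof gives $2^{\Omega(n^{1/3})}$. They left longer clauses and more succinct languages as future work.

**Contributions.** We settle both extensions and obtain the optimal order of the exponent. Let $\mathcal F_k(n,m)$ be the uniform distribution on $k$-CNFs with $m$ distinct clauses over $n$ variables. Let $\alpha_k$ be the satisfiability threshold, and put
$$\tau_k=\frac1{k(k-1)}.$$
Thus $\tau_2=1/2$ and $\alpha_2=1$. An event holds *with high probability* (w.h.p.) if its probability tends to $1$ as $n\to\infty$.

**Theorem 1 (Compilability Thresholds of $k$-CNF).** *Fix $k\ge2$ and $\delta\ge0$, and let $F\sim\mathcal F_k(n,\delta n)$. There are $c,d>0$, depending only on $k$ and $\delta$, such that w.h.p.*

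- *(I) if $\delta<\tau_k$ then $\text{OBDD-size}(F)\le cn$, and if $\delta=\tau_k$ then $\text{OBDD-size}(F)\le n^c$;*
- *(II) if $\tau_k<\delta<\alpha_k$ then $\text{DNNF-size}(F)\ge2^{dn}$;*
- *(III) if $\delta>\alpha_k$ then $\text{OBDD-size}(F)=1$.*

In case (II), both the DNNF-size and the OBDD-size are therefore $2^{\Theta(n)}$. For 2-CNF we can also say how the hard regime begins and ends.

**Theorem 2 (The Two Transitions for 2-CNF).**

- *(I) There are absolute constants $c,d>0$ with the following property. Let $\varepsilon\to0$ with $\varepsilon^3n\to\infty$, and let $F\sim\mathcal F_2(n,(1+\varepsilon)n/2)$. Then w.h.p. the DNNF-size and the OBDD-size of $F$ both lie between $2^{d\varepsilon^3n}$ and $n^c\,2^{c\varepsilon^3n}$.*
- *(II) List all 2-clauses over $n$ variables in uniformly random order, and let $F_m$ consist of the first $m$. For every $\delta>1/2$ there is $d>0$ such that w.h.p., simultaneously for all $m\ge\delta n$, either $F_m$ is unsatisfiable or $\text{DNNF-size}(F_m)\ge2^{dn}$.*

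By part (I), the size becomes superpolynomial when $\varepsilon$ passes the order $(\log n/n)^{1/3}$. Statements marked $(\star)$ are proved in the appendix.

**Related work.** The closest work is [13]. We keep its idea of testing a representation on a random subset of the clauses, which is independent of the remaining clauses. Easy-hard-easy patterns in compilation were observed experimentally in [20, 22]. Friedman and Xu [19] proved lower bounds for restricted OBDD refutations of *unsatisfiable* random 3-CNFs. The use of rectangle covers for DNNF lower bounds is due to Bova, Capelli, Mengel and Slivovsky [6]. Our argument for large cuts follows a technique of Luczak and McDiarmid [25], which Do, Erde and Kang [16] applied to treewidth. Trading a short random constraint for a block of random $k$-clauses goes back to Friedgut [18, Lemma 5.7]. This idea also appears in the proofs of the satisfiability conjecture by Carenini [8] and by OpenAI [26]. Our main technical step extends it to constraints that have both a mandatory part and an optional part.

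## 2 Known Threshold Phenomena for CNF and Hypergraphs

Formulas are over $X_n=\{x_1,\dots,x_n\}$, and a $k$-clause has $k$ literals on distinct variables. We write $\mathrm{sat}(F)$ for the set of assignments to all of $X_n$ that satisfy $F$. A variable is *frozen* in a nonempty set of assignments if it is constant on that set. Quantities such as $\delta n$ are rounded down when they count clauses. We often use the Chernoff bound $\Pr[B\le\mathbb EB/2]\le e^{-\mathbb EB/8}$ for a binomial variable $B$.

### 2.1 Random CNF

As in [13], we work mostly with $\mathcal H_k(n,m)$, the distribution of a sequence of $m$ independent uniform $k$-clauses. Repeated clauses are counted with multiplicity.

**Lemma 3.** *Let $m=O(n)$. A property that holds w.h.p. for $\mathcal H_k(n,m)$ also holds w.h.p. for $\mathcal F_k(n,m)$, with the clauses listed in uniformly random order.*

*Proof.* The second distribution is the first conditioned on all clauses being distinct. Let $N=2^k\binom nk=\Omega(n^2)$. For large $n$, this event has probability $\prod_{i<m}(1-i/N)\ge e^{-m^2/N}=\Omega(1)$. ∎

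**Theorem 4 (Satisfiability threshold).** *For every $k\ge2$ there is a constant $\alpha_k$ such that $F\sim\mathcal H_k(n,\delta n)$ is w.h.p. satisfiable if $\delta<\alpha_k$, and w.h.p. unsatisfiable if $\delta>\alpha_k$. Moreover $\alpha_2=1$.*

This is due to [9, 21] for $k=2$, to [15] for large $k$, and to Carenini [8] for all $k\ge3$; see also [26]. Keeping two random literals of each clause shows that $\alpha_k\ge1>\tau_k$. The proof of Theorem 1 (II) does not rely on the existence of the threshold. It works unchanged if $\alpha_k$ is read as the supremum of the densities at which $F$ is w.h.p. satisfiable.

### 2.2 Random Hypergraphs and Graph Parameters

The *primal graph* $G_F$ has vertex set $X_n$ and joins two variables if they share a clause. The *incidence graph* $I_F$ is the bipartite graph on $X_n$ and the clauses that joins each clause to its variables. The *cycle rank* of a graph is its number of edges, minus its number of vertices, plus its number of components. We write $\mathrm{tw}$ for treewidth.

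**Theorem 5 (Giant component threshold [28, 24]).** *Let $F\sim\mathcal H_k(n,\delta n)$. If $\delta<\tau_k$, then w.h.p. every component of $I_F$ has cycle rank at most $1$. If $\delta>\tau_k$, then w.h.p. $G_F$ has a component with $\Omega(n)$ vertices.*

The cited results concern uniform hypergraphs without repeated edges. They apply here for the following reason. Given the number $m'$ of distinct variable sets among the clauses, these sets form a uniform random hypergraph. We have $\mathbb E[\delta n-m']=O(1)$, and this expectation is $o(1)$ for $k\ge3$. For $k=2$ and $\delta<1/2$, the first statement also has a direct proof. A component of cycle rank at least $2$ contains a path together with two further clauses joining its ends to variables of the path. The expected number of these configurations is $O(n^{-1})\sum_j j^2(2\delta+o(1))^j=o(1)$.

The rest of this section is needed only for Theorem 2 (I). The *2-core* of a graph is its largest subgraph of minimum degree at least $2$. A *branch vertex* is a vertex of degree at least $3$ in the 2-core. A *thread* is a path in the 2-core between two branch vertices, possibly equal, with no branch vertex in its interior. Let $\mathcal G(n,p)$ denote the binomial random graph.

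**Theorem 6 (The young giant component).** *Let $\varepsilon\to0$ with $\varepsilon^3n\to\infty$, and let $G\sim\mathcal G(n,(1+\varepsilon)/n)$. Then w.h.p.*

- *(a) the largest component has $O(\varepsilon n)$ edges, and every other component has at most one cycle [23, Chapter 5];*
- *(b) there are $O(\varepsilon^3n)$ threads, and $o(\varepsilon^3n)$ of them have length at most $\varepsilon^{-1/2}$ [14];*
- *(c) $\mathrm{tw}(G)=\Theta(\varepsilon^3n)$ [16, Theorem 1.6].*

For (b), Theorem 2 of [14] transfers high-probability properties to the largest component from an explicit model. That model has $(2+o(1))\varepsilon^3n$ threads, with independent geometric lengths of mean $(1+o(1))/\varepsilon$. Each length is at most $\varepsilon^{-1/2}$ with probability $O(\sqrt\varepsilon)$, so Markov's inequality applies.

**Lemma 7 ([27]; see [10, Section 7.6]).** *Let $t\ge1$ be an integer and let $K$ be a graph with $\mathrm{tw}(K)>4t$. Then there is $W\subseteq V(K)$ such that, after deleting any set of at most $t$ vertices, some component contains more than $2|W|/3$ vertices of $W$.*

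## 3 Compilability Thresholds

An *OBDD* is a binary decision diagram that tests each variable at most once on every path, in one fixed order. A *DNNF* is a circuit whose inputs are literals or constants and whose gates are $\vee$ and $\wedge$ of fan-in two, subject to one condition. Writing $\mathrm{var}(v)$ for the set of variables below a node $v$, the two children $v,w$ of every $\wedge$-gate must satisfy $\mathrm{var}(v)\cap\mathrm{var}(w)=\emptyset$. Allowing unbounded fan-in changes sizes only polynomially.

**Definition 8.** $\text{OBDD-size}(F)$ and $\text{DNNF-size}(F)$ are the least numbers of nodes in an OBDD and in a DNNF equivalent to $F$.

A decision node can be written as $(\neg x\wedge B_0)\vee(x\wedge B_1)$. Hence
$$\text{DNNF-size}(F)\le5\cdot\text{OBDD-size}(F)\le5\cdot2^{n+1}.$$
It therefore suffices to prove upper bounds for OBDD and lower bounds for DNNF.

### 3.1 The Easy Regimes

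**Lemma 9 $(\star)$.** *There is $a=a(k)\ge1$ with the following property. Let $F$ be a $k$-CNF, and let the $i$th component of $I_F$ have $N_i$ vertices and cycle rank $\nu_i$. Then $\text{OBDD-size}(F)\le2+\sum_i(N_i2^{\nu_i})^a$.*

**Lemma 10 $(\star)$.** *Fix $\delta<\tau_k$ and $a\ge1$, and let $F\sim\mathcal H_k(n,\delta n)$. There is $c>0$ such that w.h.p. the component sizes $s_1,s_2,\dots$ of $G_F$ satisfy $\sum_is_i^a\le cn$.*

**Lemma 11.** *Let $m\le\tau_kn$ and $F\sim\mathcal H_k(n,m)$. The cycle rank $\nu$ of $I_F$ satisfies $\mathbb E[2^\nu]\le n+1$.*

*Proof.* If $I_F$ has $\kappa$ components, then $\nu=(k-1)m-n+\kappa$. The number $2^\kappa$ counts the sets $Y\subseteq X_n$ such that every clause lies entirely inside or entirely outside $Y$. Write $|Y|=(1+y)n/2$. A random clause lies entirely inside or outside $Y$ with probability at most
$$\frac{(1+y)^k+(1-y)^k}{2^k}=2^{1-k}\sum_j\binom k{2j}y^{2j}\le2^{1-k}e^{\binom k2y^2},$$
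because $\binom k{2j}\le\binom k2^j/j!$. Since $m\binom k2\le n/2$, we get $\mathbb E[2^\nu]\le2^{-n}\sum_Ye^{ny^2/2}$. By Hoeffding's inequality, at most $2^ne^{-ny^2/2}$ sets have size $(1+y)n/2$. So each of the $n+1$ possible sizes contributes at most $1$. ∎

*Proof of Theorem 1 (I).* By Lemma 3 we may take $F\sim\mathcal H_k(n,\delta n)$. If $\delta<\tau_k$, then w.h.p. all $\nu_i\le1$ by Theorem 5. A component with $s_i$ variables then has at most $s_i$ clauses, so $N_i2^{\nu_i}\le4s_i$. Lemmas 9 and 10 give size $O(n)$. If $\delta=\tau_k$, then w.h.p. $2^\nu\le n^2$ by Lemma 11 and Markov's inequality, and Lemma 9 gives polynomial size. ∎

*Proof of Theorem 1 (III).* By Theorem 4 and Lemma 3, w.h.p. $F$ is unsatisfiable, and then the $0$-sink computes it. ∎

### 3.2 The Hard Regime

The next three sections prove Theorem 1 (II). We first give the idea.

A small DNNF covers $\mathrm{sat}(F)$ by a small number of *rectangles*, which are product sets over a bipartition of the variables. When $\delta>\tau_k$, we can arrange that linearly many clauses cross each of these bipartitions (Section 4). Every crossing clause restricts the rectangle. For example, take $x_1\vee x_2\vee x_3$ with $x_1,x_2$ on one side and $x_3$ on the other. A rectangle of solutions cannot show both patterns $(1,0,0)$ and $(0,0,1)$ on these variables, since it would then also show $(0,0,0)$.

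We test the rectangles by marking a small constant fraction of the clauses. In each marked clause we ask that one random literal be the only true literal. Except with exponentially small probability, all assignments in a given rectangle fail a constant fraction of these requests (Section 5).

We cannot expect a solution of $F$ to meet every request. For $k=2$, only about $\sqrt n$ random variables can be fixed without destroying satisfiability [1], which is what limits the exponent in [13]. We prove instead that some solution meets all but an *arbitrarily small fraction* of the requests (Section 6). The two facts together force exponentially many rectangles.

## 4 From a Giant Component to Large Cuts

**Definition 12.** Let $W\subseteq X_n$ with $|W|\ge2$. A set $Y\subseteq X_n$ is *$W$-balanced* if $|W|/3\le|Y\cap W|\le2|W|/3$. A clause *crosses* $Y$ if it has a variable in $Y$ and a variable outside $Y$. A formula is *$t$-linked* if there is a $W$ such that every $W$-balanced set is crossed by at least $t$ of its clauses.

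**Lemma 13.** *Let $\delta>\tau_k$. There is $\gamma>0$ such that $F\sim\mathcal H_k(n,\delta n)$ is w.h.p. $\gamma n$-linked.*

*Proof.* Fix $\mu>0$ with $\delta-\mu>\tau_k$. Write $F=F'\wedge F''$, where $F''$ consists of the last $\mu n$ clauses. By Theorem 5 there is $\rho>0$ such that w.h.p. $G_{F'}$ contains a tree $T$ with at least $2\rho n$ vertices. Fix such an $F'$. Put $p=\rho^2/16$ and $L=\lceil16/(p\mu)\rceil$.

Walk around $T$, traversing each edge twice, and list the vertices in order of first visit. Cut the list into consecutive *blocks* of $L$ vertices, discarding fewer than $L$ at the end. Let $W$ be the union of the blocks, so $|W|\ge\rho n$ for large $n$.

Consider disjoint unions of blocks $A$ and $B$, each of size at least $\rho n/4$. A random clause meets both with probability at least $p$. So fewer than $p\mu n/2$ clauses of $F''$ meet both with probability at most $e^{-p\mu n/8}$. There are at most $3^{n/L}$ pairs $(A,B)$. By the choice of $L$, w.h.p. every such pair is met by at least $p\mu n/2$ clauses.

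Now let $Y$ be $W$-balanced, and suppose it splits $b$ blocks. If $bL\le|W|/12$, the unsplit blocks on each side cover at least $|W|/4$ variables. Then at least $p\mu n/2$ clauses of $F''$ cross $Y$.

Otherwise $b>\rho n/(12L)$. Each block is visited within its own stretch of the walk, and these stretches do not overlap in time. The stretch of a split block traverses an edge of $T$ with exactly one end in $Y$. So there are at least $b/2$ such edges. A clause contains at most $k-1$ edges of $T$, so at least $\rho n/(24kL)$ clauses of $F'$ cross $Y$. We take $\gamma=\min\{p\mu/2,\ \rho/(24kL)\}$. ∎

## 5 Lower Bounds on the DNNF-Size

A *rectangle over $Y$* is a set $A\times B$ with $A\subseteq\{0,1\}^Y$ and $B\subseteq\{0,1\}^{X_n\setminus Y}$. The next lemma is a version of the cover theorem of [6], with balance measured on $W$.

**Lemma 14 $(\star)$.** *Let $W\subseteq X_n$ with $|W|\ge2$. Then $\mathrm{sat}(F)$ is a union of at most $3\cdot\text{DNNF-size}(F)$ nonempty rectangles, each over some $W$-balanced set.*

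**Lemma 15.** *Let $R\subseteq\mathrm{sat}(F)$ be a nonempty rectangle over $Y$, and let $C$ be a clause of $F$ that crosses $Y$. Then some literal of $C$ is never the only true literal of $C$ on $R$. If $C$ has two literals, then one of its variables is frozen in $R$.*

*Proof.* Write $R=A\times B$ and $C=C'\vee C''$, where $C'$ contains the literals over $Y$. Both parts are nonempty. If some member of $A$ falsified $C'$ and some member of $B$ falsified $C''$, their union would be an assignment in $R$ falsifying $C$. So one of the two parts is true throughout $R$. Any literal of the other part has the required property. If $C$ has two literals, the part that is always true is a single literal. ∎

**Definition 16.** A *$\beta$-marking* of $F$ selects each clause independently with probability $\beta$, and picks an independent uniform literal $\ell$ in each selected clause $C$. The pairs $(C,\ell)$ are the *marks*. An assignment *hits* $(C,\ell)$ if it makes $\ell$ true and all other literals of $C$ false. Otherwise it *misses* the mark.

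For a marking $M$, let $\mathrm{miss}(F,M)$ be the least number of marks missed by an assignment in $\mathrm{sat}(F)$. It is $\infty$ if $F$ is unsatisfiable.

**Lemma 17.** *Let $F$ be a fixed $t$-linked $k$-CNF and let $M$ be a $\beta$-marking of $F$. Then*
$$\Pr\Big[\mathrm{miss}(F,M)\le\frac{\beta t}{2k}\Big]\le3\cdot\text{DNNF-size}(F)\cdot e^{-\beta t/(8k)}.$$

*Proof.* Apply Lemma 14 to a set $W$ witnessing that $F$ is $t$-linked, and fix a rectangle $R$ of the cover. Lemma 15 gives at least $t$ pairs $(C,\ell)$, one per crossing clause, that every assignment in $R$ would miss. Each of these pairs becomes a mark independently with probability $\beta/k$. By the Chernoff bound, $R$ contains an assignment missing at most $\beta t/(2k)$ marks with probability at most $e^{-\beta t/(8k)}$. A union bound over the cover finishes the proof. ∎

The remaining ingredient is the following lemma, proved in Section 6.

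**Lemma 18.** *Let $0<\delta<\alpha_k$ and $\theta>0$. There is $\beta\in(0,1)$ such that, for $F\sim\mathcal H_k(n,\delta n)$ and a $\beta$-marking $M$ of $F$, w.h.p. $\mathrm{miss}(F,M)\le\theta\beta n$.*

*Proof of Theorem 1 (II).* By Lemma 3 we may take $F\sim\mathcal H_k(n,\delta n)$. Take $\gamma$ from Lemma 13, put $\theta=\gamma/(2k)$, and take $\beta$ from Lemma 18. By Markov's inequality, w.h.p. $F$ satisfies
$$\Pr_M\big[\mathrm{miss}(F,M)\le\theta\beta n\big]\ge\tfrac12.$$
Also, w.h.p. $F$ is $\gamma n$-linked. When both properties hold, Lemma 17 with $t=\gamma n$ gives
$$\text{DNNF-size}(F)\ge\tfrac16\,e^{\beta\gamma n/(8k)}.\qquad∎$$

## 6 Proof of Lemma 18

A marked clause must be satisfied, and we pay $1$ if its mark is missed. We show that this is no worse than having to satisfy a constant number of fresh random clauses while paying $1$ with a small probability $\eta$. Below the satisfiability threshold there is room for linearly many fresh clauses.

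For $S\subseteq\{0,1\}^{X_n}$, define two probabilities.

- $p_r(S)$ is the probability that some assignment in $S$ satisfies a formula drawn from $\mathcal H_k(n,r)$.
- $q(S)$ is the probability that some assignment in $S$ hits $(C,\ell)$, where $C$ is a uniform $k$-clause and $\ell$ is a uniform literal of $C$.

The assignments that hit $(C,\ell)$ are those giving $k$ uniformly chosen distinct variables prescribed values, and these values are uniform and independent. Hence $q(S)\ge2^{-k}$ if $S\ne\emptyset$. Also, an assignment satisfying a conjunction of two independent formulas satisfies each of them, so
$$p_{r+r'}(S)\le p_r(S)\,p_{r'}(S).\tag{1}$$

Our first claim is a variant of the replacement lemmas of [18, 8, 26].

**Claim 19.** *For every $\eta\in(0,1)$ there is an integer $g\ge2/\eta$ such that, for all $n\ge8k^2/\eta$ and all $S$, if $q(S)<1-\eta/2$ then $p_g(S)\le2^{-k}$.*

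*Proof.* Put $\zeta=\eta/(8k)$ and choose $r$ with $(1-(\zeta/2)^k)^r\le\zeta$. Let $u(S)$ be the probability that some assignment in $S$ satisfies a uniform random literal. We first show that
$$u(S)\ge p_r(S)-\zeta\quad\text{for every }S.\tag{2}$$
This is trivial for $S=\emptyset$. Otherwise, let $b$ variables be frozen in $S$, so that $u(S)=1-b/(2n)$. If $b\le2\zeta n$, then (2) holds. If $b>2\zeta n$, then $b>2k$, and a random clause is false throughout $S$ with probability
$$2^{-k}\prod_{i=0}^{k-1}\frac{b-i}{n-i}\ge2^{-k}\Big(\frac b{2n}\Big)^k\ge(\zeta/2)^k.$$
By (1) we then have $p_r(S)\le\zeta$, and (2) holds again.

Now take $k$ independent uniform literals and replace them, one at a time, by independent blocks of $r$ random clauses. At each step, condition on the other literals and blocks, and apply (2) to the subset of $S$ that satisfies them. It follows that some assignment in $S$ satisfies all $k$ literals with probability at least $p_{kr}(S)-k\zeta$.

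The $k$ literals have distinct variables except with probability at most $k^2/n$. Conditioned on having distinct variables, they are satisfied by some assignment in $S$ with probability $q(S)$. Hence
$$q(S)\ge p_{kr}(S)-k\zeta-k^2/n\ge p_{kr}(S)-\eta/4.$$
So $q(S)<1-\eta/2$ implies $p_{kr}(S)<1-\eta/4$. By (1), any sufficiently large multiple $g$ of $kr$ works. ∎

From now on, $\eta$, $g$ and $n$ are as in Claim 19.

**Claim 20.** *For all $S\subseteq T\subseteq\{0,1\}^{X_n}$,*
$$\max\{p_1(S),\,q(T)\}\ \ge\ \eta\,p_g(S)+(1-\eta)\,p_g(T).$$

*Proof.* Call the right-hand side $P$. It is $0$ if $T=\emptyset$, so assume $T\ne\emptyset$. The following three cases cover all possibilities.

- If $q(T)<1-\eta/2$, then Claim 19 gives $P\le p_g(T)\le2^{-k}\le q(T)$.
- If $q(T)\ge1-\eta/2$ and $p_g(S)\le1/2$, then $P\le1-\eta/2\le q(T)$.
- If $p_g(S)>1/2$, put $z=1-p_1(S)$. By (1), $p_g(S)\le(1-z)^g\le1/(1+gz)$. Therefore
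$$z\le\frac{1-p_g(S)}{g\,p_g(S)}\le\eta\,(1-p_g(S)).$$
This gives $p_1(S)\ge1-\eta+\eta\,p_g(S)\ge P$. ∎

A *cost function* is a map from $\{0,1\}^{X_n}$ to $\{0,1,2,\dots\}\cup\{\infty\}$. We define two random cost functions $\tilde a$ and $\tilde b$.

- For $\tilde a$, draw a uniform clause $C$ and a uniform literal $\ell$ of $C$. An assignment costs $0$ if it hits $(C,\ell)$. It costs $1$ if it satisfies $C$ but misses $(C,\ell)$, and $\infty$ if it falsifies $C$.
- For $\tilde b$, draw $H\sim\mathcal H_k(n,g)$ and an independent bit $\xi$ with $\Pr[\xi=1]=\eta$. An assignment costs $\xi$ if it satisfies $H$, and $\infty$ otherwise.

**Claim 21.** *For every fixed cost function $w$ and every integer $j\ge0$,*
$$\Pr[\min(w+\tilde a)\le j]\ \ge\ \Pr[\min(w+\tilde b)\le j].$$

*Proof.* Let $S=\{\sigma:w(\sigma)\le j-1\}$ and $T=\{\sigma:w(\sigma)\le j\}$. The event on the left occurs if some assignment in $S$ satisfies $C$. It also occurs if some assignment in $T$ hits $(C,\ell)$. So its probability is at least $\max\{p_1(S),q(T)\}$. Conditioning on $\xi$ shows that the right-hand side equals $\eta\,p_g(S)+(1-\eta)\,p_g(T)$. Now apply Claim 20. ∎

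*Proof of Lemma 18.* Put $\eta=\min\{1/2,\ \theta/(4\delta)\}$ and take $g$ from Claim 19. Choose $\beta\in(0,1)$ so small that $\delta'=\delta(1+2g\beta)<\alpha_k$. Let $m=\delta n$ and $j=\lfloor\theta\beta n\rfloor$.

W.h.p. the number $h$ of marks is at most $2\beta m$. Condition on any set of marked positions of such a size. The clauses remain independent and uniform. Let $w$ be $0$ on the assignments that satisfy the $m-h$ unmarked clauses, and $\infty$ elsewhere. Then
$$\mathrm{miss}(F,M)=\min(w+\tilde a_1+\dots+\tilde a_h),$$
where the $\tilde a_i$ are independent copies of $\tilde a$, independent of $w$.

Replace the $\tilde a_i$ one at a time by independent copies $\tilde b_i$ of $\tilde b$. At each step, condition on all the other summands and apply Claim 21. This gives
$$\Pr[\mathrm{miss}(F,M)\le j]\ \ge\ \Pr[\min(w+\tilde b_1+\dots+\tilde b_h)\le j].$$

The unmarked clauses and the blocks $H_1,\dots,H_h$ together form a formula with $m-h+gh\le\delta'n$ independent uniform clauses. It is satisfiable with probability $1-o(1)$, uniformly in $h$. When it is satisfiable, the minimum on the right equals $\xi_1+\dots+\xi_h$. This sum is binomial, with mean and variance at most $\eta h\le\theta\beta n/2$. By Chebyshev's inequality, it exceeds $j$ with probability $O(1/n)$. ∎

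## 7 2-CNF Near the Two Thresholds

For $k=2$, every crossing clause freezes a variable of the rectangle (Lemma 15). We use this to prove Theorem 2.

### 7.1 Entering the Hard Regime

Consider a thread of $G_F$ each of whose edges comes from exactly one clause. Call it *good* if some interior variable has the same sign in its two clauses on the thread, and fix one such variable as its *pivot*. All other threads are *bad*.

**Lemma 22 $(\star)$.** *Let $F$ be as in Theorem 2 (I). Then w.h.p.*

- *(a) $F$ is satisfiable and $\mathrm{tw}(G_F)=\Omega(\varepsilon^3n)$;*
- *(b) every component of $I_F$ has cycle rank $O(\varepsilon^3n)$;*
- *(c) in the components of $G_F$ that contain a branch vertex, each edge comes from exactly one clause;*
- *(d) only $o(\varepsilon^3n)$ threads are bad.*

*Proof of Theorem 2 (I).* Fix $F$ with the properties of Lemma 22. The upper bound follows from (b) and Lemma 9.

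Call a branch vertex *free* if it lies on no bad thread. Let $K$ be the simple graph on the free vertices in which two are adjacent if a thread joins them. Adding pendant trees, loops or parallel edges to a graph, or subdividing edges, cannot raise its treewidth above the maximum of $2$ and its previous value. Deleting a vertex lowers treewidth by at most $1$. So (a) and (d) give $\mathrm{tw}(K)>4t$ for an integer $t=\Omega(\varepsilon^3n)$.

Take $W$ from Lemma 7, and note that $|W|>t$. Let $Y$ be $W$-balanced, and take a maximal matching among the edges of $K$ with exactly one end in $Y$. After its endpoints are deleted, every component of $K$ lies on one side of $Y$. So the matching has more than $t/2$ edges.

We now build a random solution $\tilde\sigma$ from a fixed $\sigma\in\mathrm{sat}(F)$.

1. Give the free vertices independent uniform values.
2. Copy $\sigma$ on the bad threads, including their ends, and on the components without branch vertices.
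3. On each good thread, move from both ends towards the pivot, stopping just before it. Give each new variable the value that makes exactly one literal true in the clause just traversed. The two clauses at the pivot have the form $\ell'\vee\ell$ and $\ell\vee\ell''$. Set $\ell=\neg\ell'\vee\neg\ell''$.
4. The remaining clauses lie on trees attached to the 2-core. Moving outwards, satisfy each clause with its new variable.

The result always satisfies $F$. On a thread between distinct free vertices $u$ and $v$, every variable is a nonconstant function of $(\tilde\sigma(u),\tilde\sigma(v))$. It therefore takes any given value with probability at most $3/4$.

Apply Lemma 14 to $W$, and let $R$ be a rectangle of the cover, over a set $Y$. The matching above gives more than $t/2$ threads with pairwise disjoint pairs of free ends. Each contains a clause crossing $Y$, and hence a variable frozen in $R$. The values of $\tilde\sigma$ on these threads are independent, so $\Pr[\tilde\sigma\in R]\le(3/4)^{t/2}$. The rectangles cover $\mathrm{sat}(F)$, and thus $3\cdot\text{DNNF-size}(F)\ge(4/3)^{t/2}$. ∎

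### 7.2 Leaving the Hard Regime

The *implication digraph* of a 2-CNF has the arcs $\neg\ell\to\ell'$ and $\neg\ell'\to\ell$ for each clause $\ell\vee\ell'$. Let $\mathrm{Out}(\ell)$ be the set of literals reachable from $\ell$, including $\ell$ itself. A literal $\ell$ is *$L$-light* if $\mathrm{Out}(\ell)$ has at most $L$ elements and contains no complementary pair. Deleting clauses preserves this property.

**Lemma 23 $(\star)$.** *For every $\eta>0$ there are $\delta'\in(1,2)$ and $L$ such that, for $F\sim\mathcal H_2(n,\delta'n)$, w.h.p. all but an $\eta$-fraction of the literals are $L$-light.*

*Proof of Theorem 2 (II).* We may assume $\delta<1$. By Lemma 3, we may take the first $2n$ clauses to be independent. By Lemma 13, w.h.p. $F_{\delta n}$ is $\gamma n$-linked. Its witness $W$ also serves for every later $F_m$.

Choose $\lambda>0$ with $(2\lambda)^\gamma<1/8$. The probability that some set of at most $\lambda n$ variables meets at least $\gamma n$ clauses of $F_{2n}$ is at most $2^n2^{2n}(2\lambda)^{\gamma n}=o(1)$. By Lemma 15, w.h.p. the following holds for all $\delta n\le m\le2n$: every nonempty rectangle in $\mathrm{sat}(F_m)$ over a $W$-balanced set has more than $\lambda n$ frozen variables.

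Put $\eta=\lambda/8$ and take $\delta'$ and $L$ from Lemma 23. W.h.p. $F_{\delta'n}$ satisfies the conclusion of that lemma and is unsatisfiable. Fix a clause sequence with all these properties, and fix any $m\ge\delta n$ for which $F_m$ is satisfiable. Then $m<\delta'n$, so all but an $\eta$-fraction of the literals are $L$-light in $F_m$.

Draw $h=\lfloor2\eta n/L\rfloor$ independent uniform literals $\ell_1,\dots,\ell_h$. Consider the event that, in $F_m$, each $\ell_i$ is $L$-light and $\neg\ell_i\notin\mathrm{Out}(\ell_j)$ for all $j<i$. The earlier literals exclude at most $Lh\le2\eta n$ of the $2n$ choices for $\ell_i$. So this event has probability at least $(1-2\eta)^h$.

On this event, $U=\bigcup_i\mathrm{Out}(\ell_i)$ contains no complementary pair. Indeed, if $\ell_j$ reaches $y$ and $\ell_i$ reaches $\neg y$, then $\ell_j$ reaches $\neg\ell_i$ by contraposition. Take any solution of $F_m$ and overwrite it so that all literals of $U$ are true. The result is still a solution, because a clause containing the negation of a literal of $U$ has its other literal in $U$. Hence some solution satisfies all of $\ell_1,\dots,\ell_h$.

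A rectangle with more than $\lambda n$ frozen variables contains an assignment satisfying all $h$ literals with probability at most $(1-\lambda/2)^h=(1-4\eta)^h$. Lemma 14 and a union bound give
$$3\cdot\text{DNNF-size}(F_m)\ge\Big(\frac{1-2\eta}{1-4\eta}\Big)^h.$$
The right-hand side is $2^{\Omega(n)}$ and does not depend on $m$. ∎

## 8 Discussion and Future Work

Theorem 1 shows that all languages between OBDD and DNNF in succinctness have the same two compilability thresholds on random $k$-CNF. For $k=2$, Theorems 1 and 2 together cover every constant density.

For $k\ge3$, the single density $\delta=\alpha_k$ remains open. Our exponent tends to $0$ as $\delta$ approaches $\alpha_k$, because the proof of Lemma 18 needs room for additional clauses. Theorem 2 (II) shows that this loss can be avoided for $k=2$. We do not know whether it can be avoided for larger $k$.

It would also be interesting to know whether $\frac1n\log\text{DNNF-size}(F)$ converges in probability, and at which density it is largest. This would locate the peak seen in the experiments of [20, 22].

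## Appendix – Proofs

**Proof of Lemma 9.** Consider a component of $I_F$ that contains a clause, with $N$ vertices and cycle rank $\nu$. Deleting at most $\nu$ vertices leaves a forest, and a forest has pathwidth $O(\log N)$ [3, Corollary 24]. So the component has a path decomposition of width $\nu+O(\log N)$. Replacing each clause in a bag by its variables gives a path decomposition of the primal graph, of width $O(k(\nu+\log N))$.

A CNF with at most $N$ variables and primal pathwidth $w$ has an OBDD of size $O(N2^w)$ [17, Theorem 2.1]. This is at most $(N2^\nu)^a$ for a suitable $a=a(k)$. Distinct components share no variables, so we can chain their OBDDs: identify each $1$-sink with the next source, and merge the $0$-sinks. ∎

**Proof of Lemma 10.** Let $s(x)$ be the size of the component of $x$ in $G_F$. Explore the variables one at a time, starting from $x$. Exploring a variable reveals all clauses that contain it. The next variable is taken from a revealed clause if possible, and arbitrarily otherwise.

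Given the history, the unrevealed clauses are independent and uniform over the unexplored variables. So the number of clauses revealed in $s$ steps has the same distribution as for a fixed set of $s$ variables. It is binomial with mean at most $\delta ks$. If $s(x)>s$, this number is at least $s/(k-1)$. Since $\delta k<1/(k-1)$, the upper-tail Chernoff bound gives $\Pr[s(x)>s]\le e^{-\Omega(s)}$. Thus each moment of $s(x)$ is bounded independently of $n$.

Put $Z=\sum_is_i^a=\sum_xs(x)^{a-1}$. Then $\mathbb EZ=O(n)$. Let $Z^{(j)}$ and $s^{(j)}(x)$ be the same quantities after deleting the $j$th clause $C_j$. We have
$$0\le Z-Z^{(j)}\le\Big(\sum_{x\in\mathrm{var}(C_j)}s^{(j)}(x)\Big)^a.$$
As $C_j$ is independent of the other clauses, $\mathbb E(Z-Z^{(j)})^2=O(1)$. The Efron–Stein inequality ([7]; [4, Section 3.1]) gives $\mathrm{Var}\,Z\le\sum_j\mathbb E(Z-Z^{(j)})^2=O(n)$. Chebyshev's inequality finishes the proof. ∎

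**Proof of Lemma 14.** Take a DNNF for $F$ with $s$ nodes. Add a $\vee$-gate $o$ whose only child is the output, and declare $\mathrm{var}(o)=X_n$. There are now at most $3s$ wires. Call a node $v$ *heavy* if $|\mathrm{var}(v)\cap W|>2|W|/3$. The gate $o$ is heavy, and no input is.

Consider the wires $e=(u,v)$ from a heavy gate $u$ to a child $v$ that is not heavy. If $u$ is an $\wedge$-gate, keep $e$ only if $v$ has at least as many variables of $W$ as its sibling, and put $Y_e=\mathrm{var}(v)$. If $u$ is a $\vee$-gate, keep $e$ and choose $Y_e$ with
$$\mathrm{var}(v)\subseteq Y_e\subseteq\mathrm{var}(u)\quad\text{and}\quad|Y_e\cap W|=\lfloor2|W|/3\rfloor.$$
In both cases $Y_e$ is $W$-balanced.

For a kept wire $e=(u,v)$, let $R_e$ be the set of assignments that meet two conditions:

1. the node $v$ evaluates to $1$;
2. there is a path from $o$ ending with $e$ such that, at each $\wedge$-gate before $v$, the child off the path evaluates to $1$.

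The first condition depends only on $Y_e$. By decomposability, the second depends only on $X_n\setminus Y_e$. So $R_e$ is a rectangle over $Y_e$. The two conditions make every node of the path true, so $R_e\subseteq\mathrm{sat}(F)$.

Conversely, let $\sigma\in\mathrm{sat}(F)$. Descend from $o$ through nodes that are true under $\sigma$, choosing at each $\wedge$-gate a child with the most variables of $W$. The wire $e$ into the first node that is not heavy is a kept wire, and $\sigma\in R_e$. The nonempty sets $R_e$ form the required cover. ∎

**Proof of Lemma 22.** Let $m=(1+\varepsilon)n/2$ and $D=m-|E(G_F)|$. Counting pairs of clauses on the same two variables gives $\mathbb ED=O(1)$. Given $D$, the graph $G_F$ is uniform among graphs with $m-D$ edges. Since $\varepsilon n/\sqrt n\to\infty$, we can couple it with
$$G_-\sim\mathcal G\big(n,(1+\varepsilon/2)/n\big)\quad\text{and}\quad G_+\sim\mathcal G\big(n,(1+2\varepsilon)/n\big)$$
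so that w.h.p. $G_-\subseteq G_F\subseteq G_+$. Part (a) follows from Theorem 4, Lemma 3 and Theorem 6 (c) applied to $G_-$.

Every branch vertex of $G_F$ is a branch vertex of $G_+$. So every thread of $G_F$ is a concatenation of threads of $G_+$, and distinct threads share no edge. The bounds of Theorem 6 (b) therefore pass from $G_+$ to $G_F$: there are $O(\varepsilon^3n)$ threads, and $o(\varepsilon^3n)$ of them have length at most $(2\varepsilon)^{-1/2}$. The cycle rank of a component of $I_F$ is at most the number of threads plus $D+1$. As $D\le\varepsilon^3n$ w.h.p., this proves (b).

By Theorem 6 (a) for $G_+$, the components of $G_F$ with a branch vertex have $O(\varepsilon n)$ edges in total. Given $G_F$, at most $D$ edges come from several clauses, and all edges are equally likely to do so. The conditional expected number of such edges in these components is thus $O(\varepsilon D)$. This proves (c).

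Finally, condition on $G_F$ and on the number of clauses on each edge. The signs on edges with one clause are independent and uniform. Given (c), a thread of length $j$ is therefore bad with probability $2^{1-j}$. The expected number of bad threads is at most
$$o(\varepsilon^3n)+O(\varepsilon^3n)\cdot2^{1-(2\varepsilon)^{-1/2}}=o(\varepsilon^3n).$$
Markov's inequality gives (d). ∎

**Proof of Lemma 23.** A Galton–Watson tree with $\mathrm{Poisson}(1)$ offspring is almost surely finite. Choose $L$ so that it has more than $L$ nodes with probability less than $\eta/2$. By continuity, there is $\delta'\in(1,2)$ for which the corresponding probability $\pi$ for $\mathrm{Poisson}(\delta')$ offspring is less than $\eta$.

Pick two independent uniform literals. Run a breadth-first search from each in the implication digraph, stopping a search once it has found more than $L$ literals. Processing a literal $\ell$ reveals the clauses that contain $\neg\ell$, and at most $2L$ literals are processed in total.

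At each step, each of the $\delta'n-o(n)$ unrevealed clauses contains $\neg\ell$ independently with probability $(1+o(1))/n$. Its other literal is then uniform over all but $O(1)$ literals. So w.h.p. no variable is met twice, and the two searches converge in distribution to searches of two independent $\mathrm{Poisson}(\delta')$ trees.

The fraction of literals that are not $L$-light therefore has mean $\pi+o(1)$ and second moment $\pi^2+o(1)$. By Chebyshev's inequality, it is w.h.p. less than $\eta$. ∎
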